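\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\divv}{div}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries Dimension-free gradient estimates and Riesz transforms\\ for Feynman-Kac semigroups with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that a Feynman-Kac semigroup satisfies Bismut's gradient estimate precisely when its survival probability does. The estimate is proved for all times, with an absolute constant, for arbitrary sums of single-well and repulsive Coulomb potentials. Under non-negative Bakry-Emery curvature it implies that the Riesz transform is bounded on $L^p$ for every $1<p<\infty$. None of the constants depends on the dimension. Bound states of molecules are treated as an application.
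\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold and let $L:=\frac12\Delta+Z$, where $Z$ is a smooth vector field. We assume throughout that $\Ric_Z:=\Ric-2\nabla Z$ is bounded below. The diffusion $x_t$ generated by $L$ then has infinite lifetime, and we write $P_t$ for its semigroup. Each Borel function $V:M\to[0,\infty]$ determines a Feynman-Kac semigroup
\[
P^V_tf(x_0):=\E\left[e^{-\int_0^tV(x_s)ds}f(x_t)\right].
\]
If $\Ric_Z\ge0$ and $V=0$ then Bismut's formula gives
\begin{equation}\label{eq:G}
|dP^V_tf|_\infty\le\frac{C}{\sqrt t}|f|_\infty
\end{equation}
for all $t>0$, with an absolute constant $C$. Formulae for $V\ne0$ were obtained by Elworthy and Li \cite{EL} and by Thompson \cite{T}. They yield \eqref{eq:G} on bounded time intervals, with a constant that depends on a bound for $dV$. Variation of constants trades this for a bound on $V$; see \cite{PW} and \cite[Section~5]{T}. The singular potentials of quantum mechanics, whose treatment is put forward as a goal in \cite{T}, obey neither bound. They also live on spaces whose dimension grows with the number of particles.

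Here we characterise the locally bounded potentials for which \eqref{eq:G} holds. We then prove \eqref{eq:G}, and the corresponding $L^p$ inequalities, for a large class of singular potentials, with constants that depend on neither the potential nor the dimension.

The characterisation is Theorem \ref{thm:T1}. If $\Ric_Z\ge-K$ with $K\ge0$ and $KT\le1$, it reads
\[
|dP^V_Tf|_\infty\le C\Big(\frac1{\sqrt T}+\sup_{T/2\le t\le T}|dP^V_t1|_\infty\Big)|f|_\infty ,
\]
where $C$ is absolute. Thus the estimate need only be tested on the function $f=1$. For Dirichlet semigroups, a reduction to the gradient of the survival probability on the boundary appears in \cite{Wang}. For a general potential there is no boundary on which to localise.

The universal estimate is Theorem \ref{thm:univ}. Call a potential $V:\R^n\to[0,\infty]$ \emph{single-well} if its sublevel sets are convex. Convex potentials are single-well, as are step potentials and hard convex walls. The theorem asserts \eqref{eq:G}, for all $t>0$ and with an absolute constant, for every sum of single-well and repulsive Coulomb potentials. It covers, for instance,
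\begin{equation}\label{eq:example}
V(x)=\sum_iv_i(x^i)+\sum_{i<j}w_{ij}(x^i-x^j)+\sum_{i<j}\frac{q_{ij}}{|x^i-x^j|},\qquad x=(x^1,\dots,x^N)\in\R^{3N},
\end{equation}
for any $N$, any single-well $v_i$ and $w_{ij}$ and any $q_{ij}\ge0$. For the single-well part there is also a version on manifolds with $\Ric_Z\ge0$.

The $L^p$ theory is contained in Theorems \ref{thm:riesz} and \ref{thm:equiv}. Suppose $Z$ is a gradient, $\Ric_Z\ge0$ and $V\geq 0$ is locally integrable, and set $H:=-L+V$. The first theorem states that
\[
\sup_{t>0}\sqrt t\,\|dP^V_t\|_{q\to q}<\infty\quad\Longrightarrow\quad\|dH^{-1/2}\|_{p\to p}<\infty\qquad(1<p<q,\ \ 2<q\le\infty),
\]
with a bound depending only on $p$, $q$ and the supremum. So the Riesz transforms of the locally integrable potentials in Theorem \ref{thm:univ} are bounded on every $L^p$, $1<p<\infty$, by a constant $C_p$ depending on $p$ alone. For sums of single-well potentials the second theorem gives the two-sided inequality
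\begin{equation}\label{eq:equiv}
C_p^{-1}|H^{1/2}u|_p\le|du|_p+|V^{1/2}u|_p\le C_p|H^{1/2}u|_p .
\end{equation}

For $V=0$ these Riesz transform bounds are due to Bakry \cite{Bakry}. On $\R^n$ with $p\le2$ they hold for all $V\ge0$ \cite{Sikora,AB}, and Dziuba\'nski \cite{Dz} showed that the constants are then universal. For $p>2$ they can fail \cite{Shen}. The standard positive results in that range, by Shen \cite{Shen} and by Auscher and Ben Ali \cite{AB}, assume a reverse H\"older inequality and have constants that depend on the dimension. That assumption excludes exponential growth and potentials which vanish on an open set. For the Coulomb interaction of several particles it gives only $p<6$. As far as we know, dimension-free bounds with $p>2$ were available only for special potentials, such as the harmonic oscillator \cite{HRST,DV}, certain polynomials \cite{UZ} and, for the operator $V^{1/2}H^{-1/2}$, certain sums of powers of the coordinates \cite{Ku}. The passage from gradient estimates to Riesz transforms was established for the Laplace-Beltrami operator in \cite{ACDH}, using volume doubling and a Poincar\'e inequality. Our proof uses neither. It starts from the comparison of square roots used in \cite{Dz}, and replaces Calder\'on-Zygmund theory by a semigroup form of Wolff's inequality \cite{HW}.

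Section \ref{sec:local} contains a Bismut-type formula and the characterisation. The universal estimate is proved in Section \ref{sec:global} and Riesz transforms are studied in Section \ref{sec:riesz}. Section \ref{sec:stat} deals with stationary solutions. In particular, every bound state $\psi$ of a molecule with $N$ electrons and total nuclear charge $\mathcal Z$ is shown to satisfy $|d\psi|_p\le C_p\mathcal Z\sqrt N|\psi|_p$.

\section{Local Formulae}\label{sec:local}

The letter $C$ stands for an absolute constant, which may change from line to line. We write $|\cdot|_p$ for $L^p$ norms of functions and $\|\cdot\|_p$ for those of random variables. In this section $\Ric_Z\ge-K$, where $K\ge0$, and all times $s$ satisfy $Ks\le1$.

\subsection{A dyadic formula}

Let $//_s$ and $W_s$ be the parallel and damped parallel transports along $x_s$, let $B_s$ be the martingale part of its antidevelopment and let $\mathcal F_s$ be its filtration. For bounded measurable $g$ and $v\in T_{x_0}M$, Bismut's formula \cite{EL}, \cite[Theorem~5.1]{T} is
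\begin{equation}\label{eq:bismut}
(dP_sg)(v)=\E[g(x_s)\xi_s(v)],\qquad\xi_s(v):=\frac1s\int_0^s\langle W_rv,//_rdB_r\rangle .
\end{equation}
Since $|W_r|\le e^{Kr/2}$, we have $\|\xi_s(v)\|_4\le Cs^{-1/2}|v|$.

\begin{lemma}\label{lem:dyadic}
Suppose $g:[0,\tau]\times M\to\R$ is bounded and measurable. Set $J:=\int_0^\tau P_sg_s\,ds$, $\tau_j:=2^{-j}\tau$ and
\[
G_j:=\E\Big[\int_{\tau_j}^{2\tau_j}g_s(x_s)\,ds\,\Big|\,\mathcal F_{\tau_j}\Big].
\]
Then $J$ is $C^1$, with $(dJ)(v)=\sum_{j\ge1}\E[G_j\xi_{\tau_j}(v)]$. In particular
\[
|dJ|(x_0)\le C\sum_{j\ge1}\tau_j^{-1/2}\|G_j\|_2 .
\]
\end{lemma}

\begin{proof}
We have $J=\sum_{j\geq 1}P_{\tau_j}\gamma_j$, where $\gamma_j:=\int_{\tau_j}^{2\tau_j}P_{s-\tau_j}g_s\,ds$, and $G_j=\gamma_j(x_{\tau_j})$ by the Markov property. Apply \eqref{eq:bismut} to each term. The differentials are bounded by $C\tau_j^{1/2}|g|_\infty$, so the series converges in $C^1$.
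\end{proof}

\subsection{Reduction to the survival probability}

\begin{theorem}\label{thm:T1}
Suppose $V\ge0$ is locally bounded, $T>0$ and $KT\le1$. If $|dP^V_t1|_\infty\le\Lambda$ for $T/2\le t\le T$ then
\[
|dP^V_Tf|_\infty\le C\big(T^{-1/2}+\Lambda\big)|f|_\infty
\]
for all bounded measurable $f$.
\end{theorem}

\begin{proof}
We may assume that $0\le f\le1$ and $\Lambda>0$. Write $u_t:=P_t^Vf$ and $U_t:=P_t^V1>0$. By interior parabolic regularity, the time derivatives and second space derivatives of $u$ and $U$ are locally in every $L^p$ with $p<\infty$. Hence $du$ and $dU$ are continuous, and It\^o's formula applies in Krylov's form \cite[Section~2.10]{Kr}. We shall estimate the derivative of $r:=u/U$, which satisfies an equation with drift $b:=\nabla\log U$ and no potential.

First we truncate the drift, setting $b^k:=b\one_{\{U\ge1/k\}}$. For $T/2<t\le T$, let $\mathcal E$ be the stochastic exponential of $\int\langle b_{t-s}(x_s),//_sdB_s\rangle$ at time $t':=t-T/2$. Define $\mathcal E^k$ in the same way from $b^k$. It\^o's formula gives
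\[
\mathcal E=e^{-\int_0^{t'}V(x_s)ds}\,U_{T/2}(x_{t'})/U_t(x_0),
\]
so $\E[\mathcal E]=1$ and $r_t(x_0)=\E[\mathcal E\,r_{T/2}(x_{t'})]$. Set $r^k_t(x_0):=\E[\mathcal E^kr_{T/2}(x_{t'})]$, which lies in $[0,1]$. On almost every path $\mathcal E^k=\mathcal E$ for large $k$, so $r^k\to r$ pointwise by Scheff\'e's lemma. Since $b^k$ is bounded, Picard iteration and \eqref{eq:bismut} give a solution of
\begin{equation}\label{eq:mild}
r^k_t=P_{t-T/2}\,r_{T/2}+\int_{T/2}^tP_{t-s}\big(dr^k_s(b^k_s)\big)ds
\end{equation}
for which $(t-T/2)^{1/2}|dr^k_t|_\infty$ is bounded. By Girsanov's theorem, it is the function just defined. Consequently the quantity
\[
\Theta:=\sup_{T/2<t\le T}\ \sup_M\ \omega_t|dr^k_t|,\qquad\text{where}\quad\omega_t:=\min\big\{U_t/\Lambda,\ (t-T/2)^{1/2}\big\},
\]
is finite. We claim that $\Theta\le C$.

Fix $t$ and $x_0$. Write $\omega:=\omega_t(x_0)$ and $\tau:=\epsilon^2\omega^2$, where $0<\epsilon\le\frac12$. Let $\sigma$ be the first time $s\le\tau$ at which $U_{t-s}(x_s)\le\Lambda\omega/2$, with $\sigma=\infty$ if there is none. Since $V\ge0$, the process $U_{t-s}(x_s)$ is a submartingale. It starts at or above $\Lambda\omega$ and its quadratic variation is at most $\Lambda^2s$. Therefore
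\[
\PP(\sigma\le s)\le e^{-\omega^2/8s}\qquad(s\le\tau).
\]
Set $g_s:=dr^k_{t-s}(b^k_{t-s})$. For $s<\sigma\wedge\tau$ we have $\omega_{t-s}(x_s)\ge\omega/2$, and so $|g_s(x_s)|\le4\Theta/\omega^2$. By \eqref{eq:mild}, the process $r^k_{t-s}(x_s)+\int_0^sg_{s'}(x_{s'})ds'$ is a martingale. Stopping it at $\sigma$ and using $0\le r^k\le1$, we find that the variables $G_j$ of Lemma \ref{lem:dyadic} satisfy
\[
|G_j|\le4\Theta\tau_j/\omega^2+\PP(\sigma\le2\tau_j\,|\,\mathcal F_{\tau_j}).
\]
Hence $\|G_j\|_2\le C(\Theta+1)\tau_j/\omega^2$. Since $r^k_t=P_\tau r^k_{t-\tau}+\int_0^\tau P_sg_s\,ds$, formula \eqref{eq:bismut} and the lemma give
\[
\omega|dr^k_t|(x_0)\le C\epsilon^{-1}+C\epsilon(\Theta+1).
\]
Taking the supremum and choosing $\epsilon$ small proves the claim.

Letting $k\to\infty$, we obtain $|dr_T|\le C(\Lambda/U_T+T^{-1/2})$. The result follows because $du_T=r_TdU_T+U_Tdr_T$.
\end{proof}

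\begin{corollary}
Suppose $\Ric_Z\ge0$ and $V\ge0$ is locally bounded. Then \eqref{eq:G} holds, with some constant, for all $t>0$ and all bounded $f$ if and only if it holds for all $t>0$ and $f=1$.
\end{corollary}

\begin{remark}\rm
The condition is not automatic. If $V$ is the indicator function of a ball in $\R^3$ then $P^V_t1$ decreases to a non-constant function as $t\to\infty$, so \eqref{eq:G} fails for large times.
\end{remark}

\section{Global Estimates}\label{sec:global}

From now on $\Ric_Z\ge0$. If $g$ is $1$-Lipschitz then so is $P_tg$. Thus $P_{t-s}g(x_s)$, $0\le s\le t$, is a continuous martingale whose quadratic variation is at most $s$. In particular
\begin{equation}\label{eq:conc}
\|g(x_t)-P_tg(x_0)\|_2\le\sqrt t,\qquad\|g(x_t)-P_tg(x_0)\|_8\le C\sqrt t .
\end{equation}

\subsection{Single-well potentials}

Call a $1$-Lipschitz function $h$ a \emph{height function} if, for every starting point, $h(x_t)-h(x_0)$ is the sum of a standard real Brownian motion and a non-decreasing process. Let $\mathscr S$ be the class of Borel functions $V:M\to[0,\infty]$ with the following property. For each $z$ with $V(z)>0$ there is a probability measure $\pi_z$, on the height functions vanishing at $z$, such that
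\begin{equation}\label{eq:S}
V(y)\ge V(z)\,\pi_z\{h:h(y)>0\}\qquad\text{for all }y\in M.
\end{equation}
Here $\infty\cdot0=0$. The class $\mathscr S$ is closed under the truncation $V\mapsto V\wedge k$. It is also closed under sums, as one sees by averaging the measures $\pi_z$ with weights proportional to the values of the summands at $z$.

On $\R^n$, with $Z=0$, affine functions with unit gradient are height functions. If $V$ is single-well then $\{V<V(z)\}$ is a convex set not containing $z$, so $V\ge V(z)$ on an open half-space with $z$ on its boundary. Hence $\mathscr S$ contains all sums of single-well potentials. On a non-compact manifold with $\Ric\ge0$ and $Z=0$, Busemann functions are subharmonic and have unit gradient almost everywhere \cite{CG}. They are therefore height functions, by Fukushima's decomposition, and $\mathscr S$ contains all sums of non-negative non-decreasing functions of them.

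\begin{lemma}\label{lem:well}
Suppose $V\in\mathscr S$ is bounded and not identically zero. Define the $1$-Lipschitz function
\[
\rho(y):=\inf_{z\in M}\big(d(y,z)+V(z)^{-1/2}\big).
\]
Then $V\le\rho^{-2}$ and, for all $t>0$,
\begin{equation}\label{eq:rho}
P^V_t1\le C\rho/\sqrt t,\qquad P_t\rho\le2\rho+\sqrt{3t}.
\end{equation}
Moreover, if $P_\tau\rho(x_0)\ge5\sqrt\tau$ then
\begin{equation}\label{eq:small}
\big\|1-e^{-\int_0^sV(x_r)dr}\big\|_4\le Cs/\tau\qquad(0\le s\le\tau).
\end{equation}
\end{lemma}

\begin{proof}
Taking $z=y$ shows that $V\le\rho^{-2}$. Now fix $z$ with $a:=V(z)>0$, and set $\delta:=d(x_0,z)$. If $h$ is a height function vanishing at $z$ then $h(x_s)\ge\beta_s-\delta$ for some standard Brownian motion $\beta$. So, by \eqref{eq:S} and Jensen's inequality for $\pi_z$,
\[
P^V_t1(x_0)\le\E\exp\Big(-a\int_0^t\one_{\{\beta_s>\delta\}}ds\Big).
\]
The probability that $\beta$ has not reached $\delta$ by time $t/2$ is at most $C\delta/\sqrt t$. By the strong Markov property and the arcsine law, the complementary event contributes at most $C(at)^{-1/2}$. Taking the infimum over $z$ gives the first inequality in \eqref{eq:rho}.

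Next, start the diffusion at $z$. The random variable $\pi_z\{h:h(x_t)>0\}$ lies in $[0,1]$ and has mean at least $\frac12$, so it is at least $\frac14$ with probability at least $\frac13$. On this event $V(x_t)\ge a/4$, and hence $\rho(x_t)\le2a^{-1/2}$. By \eqref{eq:conc} and Chebyshev's inequality, $P_t\rho(z)\le2a^{-1/2}+\sqrt{3t}$. Since $P_t\rho$ is $1$-Lipschitz, the second inequality in \eqref{eq:rho} follows.

Finally, consider the martingale $P_{\tau-r}\rho(x_r)$, which starts at or above $5\sqrt\tau$. Outside an event of probability $e^{-\tau/2s}$, it stays above $4\sqrt\tau$ for all $r\le s$. In that case \eqref{eq:rho} gives $\rho(x_r)\ge\sqrt\tau$, and so $V(x_r)\le1/\tau$. Thus the left-hand side of \eqref{eq:small} is at most $s/\tau+e^{-\tau/8s}\le Cs/\tau$.
\end{proof}

\subsection{Coulomb potentials}

In this subsection $M=\R^n$ and $Z=0$. Let $\mathscr C$ be the class of potentials
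\[
V(x)=\int\frac{\nu(d\ell)}{|\ell(x)|},
\]
where $\nu$ is a finite positive measure on the affine maps $\ell:\R^n\to\R^3$ whose linear part has orthonormal rows. For such a map, $\ell(x_t)$ is a standard Brownian motion in $\R^3$. The choice $\ell(x)=(x^i-x^j)/\sqrt2$ produces the last sum in \eqref{eq:example}. If $V\in\mathscr C$ then $P_\epsilon V$ is a bounded element of $\mathscr C$, and $P_\epsilon V\uparrow V$ as $\epsilon\downarrow0$ because $|y|^{-1}$ is superharmonic on $\R^3$. Set
\[
m_t:=\int\frac{t}{|\ell(x_0)|+\sqrt t}\,\nu(d\ell),
\]
and observe that $m_t/\sqrt t$ is bounded and non-decreasing in $t$.

\begin{lemma}\label{lem:coulomb}
Suppose $V\in\mathscr C$. If $m_\tau\le1$ then
\begin{equation}\label{eq:coul1}
\|V(x_s)\|_2\le C(s\tau)^{-1/2}\quad(0<s\le\tau),\qquad\int_0^\tau|dP_sV|(x_0)\,ds\le2\tau^{-1/2}.
\end{equation}
If instead $m_\tau>1$ then, for all $t\ge2\tau$,
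\begin{equation}\label{eq:coul2}
P_\tau P^V_{t-\tau}1(x_0)\le C\sqrt{\tau/t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ be a standard Brownian motion in $\R^3$. Since $|y|^{-2}$ is locally integrable, we have $\big\||y+\beta_s|^{-1}\big\|_2\le C(|y|+\sqrt s)^{-1}$. Minkowski's inequality then gives $\|V(x_s)\|_2\le Cm_s/s\le Cm_\tau(s\tau)^{-1/2}$.

By Newton's theorem, the gradient of $\E|y+\beta_s|^{-1}$ at $y\ne0$ has length $|y|^{-2}\PP(|\beta_s|\le|y|)$. At $y=0$ it vanishes. The expected total time spent by $\beta$ in the ball of radius $|y|$ is $|y|^2$. So the integral of this length over $[0,\tau]$ is at most
\[
\min\{1,\tau|y|^{-2}\}\le\frac{2\sqrt\tau}{|y|+\sqrt\tau}.
\]
Integrating against $\nu$ completes the proof of \eqref{eq:coul1}.

For \eqref{eq:coul2}, set $S_\ell:=1+t^{-1/2}\sup_{s\le t}|\ell(x_s)-\ell(x_0)|$, so that $\E S_\ell\le C$. Let $\bar\nu$ be the probability measure proportional to $(|\ell(x_0)|+\sqrt t)^{-1}\nu(d\ell)$. By Jensen's inequality,
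\[
\int_\tau^tV(x_s)ds\ge\frac{m_t}2\int S_\ell^{-1}\,\bar\nu(d\ell)\ge\frac{m_t}2\Big(\int S_\ell\,\bar\nu(d\ell)\Big)^{-1}.
\]
Since $e^{-a}\le1/a$, the left-hand side of \eqref{eq:coul2} is at most $C/m_t$, and $m_t\ge\sqrt{t/\tau}\,m_\tau$.
\end{proof}

\subsection{Gradient}

For singular potentials, $|dP_t^Vf|_\infty$ denotes the Lipschitz constant of $P_t^Vf$.

\begin{theorem}\label{thm:univ}
Suppose that either
\begin{enumerate}
\item[(i)] $\Ric_Z\ge0$ and $V\in\mathscr S$, or
\item[(ii)] $M=\R^n$, $Z=0$ and $V=V_1+V_2$, with $V_1\in\mathscr S$ and $V_2\in\mathscr C$.
\end{enumerate}
Then
\[
|dP^V_tf|_\infty\le\frac C{\sqrt t}|f|_\infty
\]
for all $t>0$ and all bounded measurable $f$, where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
In case (i), set $V_1:=V$ and $V_2:=0$. The potentials $V_1\wedge k+P_{1/k}V_2$ increase to $V$, so their semigroups converge pointwise. We may therefore assume that $V_1$ and $V_2$ are bounded. We may also assume that $0\le f\le1$. Set $u_t:=P^V_tf$ and $U_t:=P_t^V1$, so that
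\begin{equation}\label{eq:duh}
u_t=P_\tau u_{t-\tau}-\int_0^\tau P_s(V_1u_{t-s})\,ds-\int_0^\tau P_s(V_2u_{t-s})\,ds\qquad(0<\tau\le t).
\end{equation}
Fix $T>0$. By \eqref{eq:bismut} and \eqref{eq:duh} with $\tau=t$, the quantity $\Theta:=\sup_{0<t\le T}\sqrt t\,|du_t|_\infty$ is finite. We shall prove that
\begin{equation}\label{eq:sub}
\Theta\le C(1+\Theta^{6/7}),
\end{equation}
which bounds $\Theta$ by an absolute constant.

Fix $t\le T$ and $x_0$. Define $\rho$ from $V_1$, with $\rho=\infty$ if $V_1=0$, and define $m_\tau$ from $V_2$. Call $\tau$ \emph{admissible} if $P_\tau\rho(x_0)\ge5\sqrt\tau$ and $m_\tau\le1$. All small $\tau$ are admissible, since $\rho\ge|V_1|_\infty^{-1/2}$. Let $\tau$ be the largest admissible number among $t/2,t/4,\dots$, and set $c_s:=P_su_{t-s}(x_0)$. Then
\begin{equation}\label{eq:cs}
0\le c_s\le C\sqrt{\tau/t}\qquad(0\le s\le\tau).
\end{equation}
This is trivial if $\tau=t/2$. Otherwise $2\tau\le t/2$ is not admissible, and $c_s\le P_{2\tau}U_{t-2\tau}(x_0)$. Since $U\le P^{V_i}1$ for $i=1,2$, the bound follows from the first inequality in \eqref{eq:rho} or from \eqref{eq:coul2}, according to which condition fails.

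For $s\le\tau$ set $Y_s:=u_{t-s}(x_s)-c_s$. Since $u\ge0$ we have $\|Y_s\|_1\le2c_s$, while $\|Y_s\|_8\le C\Theta\sqrt{s/t}$ by \eqref{eq:conc}. H\"older's inequality and \eqref{eq:cs} therefore give
\begin{equation}\label{eq:Y}
\|Y_s\|_4\le C\Theta^{6/7}(s/\tau)^{3/7}\sqrt{\tau/t},\qquad\|u_{t-s}(x_s)\|_4\le C(1+\Theta^{6/7})\sqrt{\tau/t}.
\end{equation}
We now differentiate the three terms of \eqref{eq:duh} at $x_0$. By \eqref{eq:bismut} and \eqref{eq:Y}, the first contributes at most $C(1+\Theta^{6/7})/\sqrt t$.

For the second we use Lemma \ref{lem:dyadic} with $g_s=V_1u_{t-s}$. If $s\le2\tau_j$ then
\[
u_{t-s}(x_s)\le\E\Big[e^{-\int_s^{2\tau_j}V_1(x_r)dr}u_{t-2\tau_j}(x_{2\tau_j})\,\Big|\,\mathcal F_s\Big].
\]
Multiplying by $V_1(x_s)$ and integrating in $s$, we obtain
\[
0\le G_j\le\E\Big[\Big(1-e^{-\int_0^{2\tau_j}V_1(x_r)dr}\Big)u_{t-2\tau_j}(x_{2\tau_j})\,\Big|\,\mathcal F_{\tau_j}\Big].
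\]
By \eqref{eq:small} and \eqref{eq:Y}, it follows that $\|G_j\|_2\le C(\tau_j/\tau)(1+\Theta^{6/7})\sqrt{\tau/t}$. So the second term also contributes at most $C(1+\Theta^{6/7})/\sqrt t$.

For the third we write
\[
\big(dP_s(V_2u_{t-s})\big)(v)=c_s(dP_sV_2)(v)+\E\big[V_2(x_s)Y_s\,\xi_s(v)\big].
\]
By \eqref{eq:coul1}, \eqref{eq:cs}, \eqref{eq:Y} and H\"older's inequality with exponents $2,4,4$, its contribution is at most
\[
\frac C{\sqrt t}+\frac{C\Theta^{6/7}}{\sqrt t}\int_0^\tau(s/\tau)^{3/7}\frac{ds}s\le\frac{C(1+\Theta^{6/7})}{\sqrt t}.
\]
This proves \eqref{eq:sub}.
\end{proof}

\begin{remark}\rm
The theorem has no analogue for the Hessian. Indeed, the convex potentials $k\max\{x,0\}$ on $\R$ increase to a hard wall, at which $P_t^V1$ has a corner.
\end{remark}

\section{Riesz Transforms}\label{sec:riesz}

In this section $Z=\nabla\varphi$, $\Ric_Z\ge0$ and $V\ge0$ is locally integrable. Integrals and $L^p$ norms refer to the measure $\mu:=e^{2\varphi}\mathrm{vol}$, and $C_p$ denotes a constant depending only on $p$. Set $H_0:=-L$ and let $H$ be the form sum $H_0+V$, so that $P_t^V=e^{-tH}$.

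Bakry's theorem \cite{Bakry} states that, for $1<p<\infty$ and $u\in W^{1,2}$,
\begin{equation}\label{eq:bakry}
C_p^{-1}|H_0^{1/2}u|_p\le|du|_p\le C_p|H_0^{1/2}u|_p .
\end{equation}
The maximal ergodic theorem \cite[Section~VIII.7]{DS} states that $f^*:=\sup_{t>0}\frac1t\int_0^tP_s|f|\,ds$ satisfies $|f^*|_p\le C_p|f|_p$ for $p>1$. If $k\ge0$ is non-increasing then $\int_0^\infty k(s)P_s|f|\,ds\le f^*\int_0^\infty k(s)ds$.

For almost every starting point, $V(x_s)$ is almost surely locally integrable in $s$. So the Feynman-Kac formula gives, almost everywhere and for $f\ge0$,
\begin{equation}\label{eq:voc}
P_tf-P^V_tf=\int_0^tP_s(VP^V_{t-s}f)\,ds .
\end{equation}
Integrating over $M$ yields
\begin{equation}\label{eq:L1}
\int V\int_0^\infty P^V_sf\,ds\,d\mu\le\int f\,d\mu .
\end{equation}
We shall work with the Poisson semigroups
\[
Q_t:=e^{-tH_0^{1/2}}=\int_0^\infty\eta_t(s)P_s\,ds,\qquad Q^V_t:=e^{-tH^{1/2}}=\int_0^\infty\eta_t(s)P^V_s\,ds,
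\]
where $\eta_t(s):=\frac t{2\sqrt\pi}s^{-3/2}e^{-t^2/4s}$. This formula shows that $Q_{t'}f\le2Q_tf$ if $f\ge0$ and $t\le t'\le2t$. It also shows that, for $k\le3$, the operators $t^k\partial_t^kQ_t$ and $t^k\partial_t^kQ^V_t$ have norm at most $C$ on every $L^p$, $1\le p\le\infty$.

\subsection{A Wolff inequality}

The next lemma is modelled on the dyadic inequalities of \cite{HW,COV}.

\begin{lemma}\label{lem:wolff}
Suppose $2<p<\infty$ and $0<t_1<\dots<t_m$, and that $a_1,\dots,a_m\in L^p$ are non-negative. Set $z_k:=\sum_{j\le k}Q_{t_k-t_j}a_j$. Then
\[
\Big|\sum_jQ_{t_j}a_j\Big|_p^p\le p(p-1)^{p-1}\sum_k\int z_k^{p-1}a_k\,d\mu .
\]
\end{lemma}

\begin{proof}
Set $w_j:=\sum_{k\ge j}Q_{t_k-t_j}a_k$, so that $w_m=a_m$ and $w_j=a_j+Q_{t_{j+1}-t_j}w_{j+1}$. For $\gamma\ge1$, convexity and Jensen's inequality give $w_j^\gamma\le\gamma w_j^{\gamma-1}a_j+Q_{t_{j+1}-t_j}(w_{j+1}^\gamma)$. By iteration,
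\[
w_j^\gamma\le\gamma\sum_{k\ge j}Q_{t_k-t_j}(w_k^{\gamma-1}a_k).
\]
Set $I:=\sum_j\int w_j^{p-1}a_j\,d\mu$, which is finite. Taking $\gamma=p$ gives $|Q_{t_1}w_1|_p^p\le|w_1|_p^p\le pI$. Taking $\gamma=p-1$, and using the symmetry of $Q_t$ and then H\"older's inequality, gives
\[
I\le(p-1)\sum_k\int z_kw_k^{p-2}a_k\,d\mu\le(p-1)\,I^{\frac{p-2}{p-1}}\Big(\sum_k\int z_k^{p-1}a_k\,d\mu\Big)^{\frac1{p-1}}.
\]
The lemma follows.
\end{proof}

\subsection{From gradient estimates to Riesz transforms}

\begin{theorem}\label{thm:riesz}
Suppose $2<q\le\infty$ and that
\begin{equation}\label{eq:Gq}
|dP^V_tf|_q\le\frac\Lambda{\sqrt t}|f|_q
\end{equation}
for all $t>0$ and $f\in L^2\cap L^q$. Then for each $1<p<q$ there is a constant $A$, depending only on $p$, $q$ and $\Lambda$, such that
\begin{equation}\label{eq:Rp}
|du|_p\le A|H^{1/2}u|_p
\end{equation}
for all $u$ in the domain of $H^{1/2}$.
\end{theorem}

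\begin{proof}
In this proof $A$ denotes any constant depending only on $p$, $q$ and $\Lambda$. By the spectral theorem, \eqref{eq:Gq} holds on $L^2$ with an absolute constant. So, by interpolation, we may assume that $q<\infty$.

We may also assume that $V\ge\kappa>0$. Indeed, \eqref{eq:Gq} is preserved when $\kappa$ is added to $V$, and if $f=H^{1/2}u$ then $d(H+\kappa)^{-1/2}f\to du$ in $L^2$ as $\kappa\downarrow0$. By \eqref{eq:bakry}, it then suffices to bound the operator
\[
\mathcal T:=1-H_0^{1/2}H^{-1/2}
\]
on $L^p$. We need only consider non-negative $f\in L^1\cap L^\infty$.

\medskip\noindent\emph{Step 1: positivity.} Set $u:=H^{-1/2}f=\int_0^\infty Q^V_sf\,ds\ge0$. The spectral theorem gives
\[
\mathcal Tf=H^{1/2}u-H_0^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty s^{-3/2}(P_su-P^V_su)\,ds .
\]
Now use \eqref{eq:voc}, Tonelli's theorem and the identity $\int_0^\infty\eta_t(s_1)\eta_t(s_2)dt=\frac1{2\sqrt\pi}(s_1+s_2)^{-3/2}$. The result is
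\begin{equation}\label{eq:T}
\mathcal Tf=\int_0^\infty Q_tb_t\,dt,\qquad b_t:=VQ^V_tu=V\int_t^\infty Q_s^Vf\,ds .
\end{equation}
Note that $b_t$ is non-negative and non-increasing in $t$. By \eqref{eq:L1}, $\int\mathcal Tf\,d\mu=\int VH^{-1}f\,d\mu\le\int f\,d\mu$. Since $\|\mathcal T\|_{2\to2}\le2$, the case $p\le2$ follows by interpolation. This is the argument of \cite{Dz}.

Suppose from now on that $2<p<q$. For $j\in\mathbb Z$ set $t_j:=2^j$ and $a_j:=t_jQ_{t_j}b_{t_j}$. Splitting the integral in \eqref{eq:T} over the intervals $[2t_j,4t_j]$, and using the monotonicity of $b$, we have
\begin{equation}\label{eq:Ta}
\mathcal Tf\le4\sum_jQ_{t_j}a_j,\qquad a_j\le2Q_{t_{j-1}}a_{j-1}.
\end{equation}

\medskip\noindent\emph{Step 2: the norms of the $a_j$.} Set $R_s:=(1+s^2H)^{-1}$ and $R^0_s:=(1+s^2H_0)^{-1}$. The Laplace transform of \eqref{eq:voc} is $s^2R^0_sVR_s=R^0_s-R_s$. Applying $(1+s^2H_0)Q_t$ to it gives
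\[
s^2Q_tVR_s=Q_t-Q_tR_s-s^2(H_0^{1/2}Q_t)(H_0^{1/2}R_s).
\]
By \eqref{eq:Gq} and \eqref{eq:bakry}, $\|H_0^{1/2}R_s\|_{q\to q}\le A/s$. So for $t\le s$ the positive operator $s^2Q_tVR_s$ has norm at most $As/t$ on $L^q$. By \eqref{eq:L1}, it has norm at most $1$ on $L^1$. Defining $\theta\in(0,1)$ by $1/p=\theta+(1-\theta)/q$, we obtain
\begin{equation}\label{eq:gain}
\|s^2Q_tVR_s\|_{p\to p}\le A(s/t)^{1-\theta}\qquad(t\le s).
\end{equation}
Now set
\[
g_s:=(1+s^2H)\,sH^{1/2}Q^V_sf=-(s\partial_s+s^3\partial_s^3)Q^V_sf.
\]
The map $f\mapsto g$, from $L^p(\mu)$ to $L^p(\frac{ds}s\otimes\mu)$, has norm at most $C$ when $p=\infty$. The same is true when $p=2$, by the spectral theorem. Therefore
\[
\int_0^\infty|g_s|_p^p\frac{ds}s\le C^p|f|_p^p .
\]
An integration by parts gives
\[
\int_t^\infty Q^V_sf\,ds=\int_t^\infty(1-t/s)R_sg_s\,ds\le\int_t^\infty R_s|g_s|\,ds.
\]
Hence, by \eqref{eq:gain}, $|a_j|_p\le A\int_{t_j}^\infty(t_j/s)^\theta|g_s|_p\frac{ds}s$. Applying H\"older's inequality and summing over $j$, we conclude that
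\begin{equation}\label{eq:lp}
\sum_j|a_j|_p^p\le A|f|_p^p .
\end{equation}

\medskip\noindent\emph{Step 3: a pointwise bound.} Fix $k$ and write $t=t_k$. Since $b$ is non-increasing,
\[
\sum_{j\le k}Q_{t_k-t_j}a_j=Q_t\sum_{j\le k}t_jb_{t_j}\le2Q_t\int_0^tb_s\,ds=2a_k+2Q_t\Big(V\int_0^tsQ^V_sf\,ds\Big).
\]
Set $\zeta_t(r):=\int_0^ts\,\eta_s(r)ds$. We have $\eta_t(r)\le Ct(t^2+r)^{-3/2}$ and $\zeta_t(r)\le Ct^3(t^2+r)^{-3/2}$, and hence
\[
\eta_t(r_1)\zeta_t(r_2)\le Ct(t^2+r_1+r_2)^{-3/2}.
\]
It follows from \eqref{eq:voc} that
\begin{align*}
Q_t\Big(V\int_0^tsQ^V_sf\,ds\Big)&=\int_0^\infty\!\!\int_0^\infty\eta_t(r_1)\zeta_t(r_2)P_{r_1}(VP^V_{r_2}f)\,dr_1dr_2\\
&\le C\int_0^\infty t(t^2+r)^{-3/2}P_rf\,dr\le Cf^*.
\end{align*}
Thus
\begin{equation}\label{eq:z}
\sum_{j\le k}Q_{t_k-t_j}a_j\le2a_k+Cf^*.
\end{equation}

\medskip\noindent\emph{Step 4: summation.} Set $w:=\sum_{|j|\le m}Q_{t_j}a_j$, which belongs to $L^p$. By \eqref{eq:Ta} we have $\sum_{|j|\le m}a_j\le a_{-m}+2w$. So Lemma \ref{lem:wolff}, together with \eqref{eq:z} and \eqref{eq:lp}, yields
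\[
|w|_p^p\le A\sum_j|a_j|_p^p+A\int(f^*)^{p-1}(a_{-m}+2w)\,d\mu\le A|f|_p^p+A|f|_p^{p-1}|w|_p .
\]
Therefore $|w|_p\le A|f|_p$. Letting $m\to\infty$ and using \eqref{eq:Ta} completes the proof.
\end{proof}

Conversely, \eqref{eq:Rp} implies \eqref{eq:Gq} with $q=p$, since $P^V_t$ is a bounded analytic semigroup on $L^p$ \cite[Chapter~III]{Stein}. So the exponents $p>2$ for which the Riesz transform is bounded and those for which the gradient estimate holds form the same interval, except possibly for its right endpoint.

\subsection{Universal bounds}

\begin{theorem}\label{thm:equiv}
Suppose $V$ is locally integrable and satisfies (i) or (ii) of Theorem \ref{thm:univ}, with $Z$ a gradient. Then
\[
|du|_p\le C_p|H^{1/2}u|_p
\]
for all $1<p<\infty$ and all $u$ in the domain of $H^{1/2}$. In case (i), the two-sided inequality \eqref{eq:equiv} holds.
\end{theorem}

\begin{proof}
The first assertion follows from Theorems \ref{thm:univ} and \ref{thm:riesz}. Now suppose $V\in\mathscr S$. Applying Lemma \ref{lem:well} to $V\wedge k$ and letting $k\to\infty$, we find that
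\begin{equation}\label{eq:sqrtV}
V^{1/2}P^V_t1\le C/\sqrt t .
\end{equation}
For $f\ge0$ and $\kappa>0$ we have, on the set $\{V>0\}$,
\[
V^{1/2}(H+\kappa)^{-1/2}f\le V^{1/2}\int_0^\infty s^{-1/2}P^V_sf\,ds\le2f^*+\sum_{j\ge0}S_jf,
\]
where
\[
S_jf(x):=V(x)^{1/2}\int_{2^j/V(x)}^{2^{j+1}/V(x)}s^{-1/2}P^V_sf(x)\,ds .
\]
By \eqref{eq:sqrtV}, $\|S_j\|_{\infty\to\infty}\le C$, and by \eqref{eq:L1}, $\|S_j\|_{1\to1}\le2^{-j/2}$. Hence $\|S_j\|_{p\to p}\le C2^{-j/2p}$, and so $\|V^{1/2}(H+\kappa)^{-1/2}\|_{p\to p}\le C_p$. Letting $\kappa\downarrow0$ gives the upper bound in \eqref{eq:equiv}.

For the lower bound, let $p'$ be the conjugate exponent, take $g\in L^2\cap L^{p'}$ and set $v_\kappa:=(H+\kappa)^{-1/2}g$. Then
\[
\int(H^{1/2}u)\,g\,d\mu=\lim_{\kappa\downarrow0}\int\Big(\frac12\langle du,dv_\kappa\rangle+Vuv_\kappa\Big)d\mu ,
\]
and we have shown that $|dv_\kappa|_{p'}+|V^{1/2}v_\kappa|_{p'}\le C_{p'}|g|_{p'}$.
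\end{proof}

\section{Stationary Solutions}\label{sec:stat}

Suppose $V$ is as in Theorem \ref{thm:univ} and that $\psi$ is a bounded eigenfunction with energy $E>0$, meaning that $P^V_t\psi=e^{-Et}\psi$. Taking $t=1/E$ gives
\[
|d\psi|_\infty\le C\sqrt E\,|\psi|_\infty .
\]
For the systems \eqref{eq:example}, this holds whatever the number of particles and the strength of the interactions.

Attractive nuclei can be included in $L^p$. On $\R^{3N}$ let $V$ be a locally integrable potential satisfying (ii) of Theorem \ref{thm:univ}, such as the repulsion between the electrons, and set
\[
V_{\rm nuc}(x):=\sum_{i,k}\frac{\mathcal Z_k}{|x^i-y_k|},\qquad\mathcal Z:=\sum_k\mathcal Z_k ,
\]
where $y_k\in\R^3$ and $\mathcal Z_k>0$. Eigenfunctions of molecules are locally Lipschitz \cite{Kato}. Gradient bounds for them are given in \cite{HHS}, and H\"older estimates for the semigroup in \cite{Gu}. The point of the next result is its dependence on the parameters.

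\begin{corollary}
Suppose $\psi$ is in the form domain of $H=-\frac12\Delta+V$ and satisfies $(H-V_{\rm nuc})\psi=E\psi$. Then, for $1<p<\infty$,
\[
|d\psi|_p\le C_p\big(\mathcal Z\sqrt N+\sqrt{\max\{E,0\}}\big)|\psi|_p .
\]
\end{corollary}

\begin{proof}
We may assume that $\psi$ is real, non-zero and in $L^p$. Set $\lambda:=\mathcal Z\sqrt N$ and $F(x):=\frac12\sum_{i,k}\mathcal Z_k|x^i-y_k|$. Then $|\nabla F|\le\lambda/2$ and $\Delta F=V_{\rm nuc}$, so
\[
V_{\rm nuc}\psi=\divv(\psi\nabla F)-d\psi(\nabla F).
\]
In particular $\int V_{\rm nuc}\psi^2\le\lambda|\psi|_2|d\psi|_2$, which implies $E\ge-\lambda^2/2$. For $\kappa>0$ set $R:=(H+\kappa)^{-1/2}$. The eigenvalue equation gives
\[
d\psi=dR^2\big((E+\kappa)\psi+\divv(\psi\nabla F)\big)-dR^2\big(d\psi(\nabla F)\big).
\]
On both $L^2$ and $L^p$, the operator $R$ has norm at most $\kappa^{-1/2}$. By Theorems \ref{thm:univ} and \ref{thm:riesz}, applied to $V+\kappa$, and by duality, $dR$ and $R\divv$ have norm at most $C_p$. Choose $\kappa=C_p^2\lambda^2+|E|$ with this constant. Then the map $\alpha\mapsto dR^2(\alpha(\nabla F))$ has norm at most $\frac12$ on both spaces. Its Neumann series shows that $d\psi\in L^p$, with $|d\psi|_p\le C_p\sqrt\kappa\,|\psi|_p$.
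\end{proof}

The factor $\mathcal Z\sqrt N$ cannot be improved in this generality. If $V=0$ and there is a single nucleus at the origin, then the ground state $\psi=\exp(-\mathcal Z\sum_i|x^i|)$ satisfies $|d\psi|=\mathcal Z\sqrt N\psi$.

Finally, our estimates determine the ground state energy of a single-well potential up to an absolute factor. The proof follows Ledoux's proof of Buser's inequality \cite{Le}.

\begin{corollary}
Suppose $Z=\nabla\varphi$, $\Ric_Z\ge0$ and $V\in\mathscr S$ is locally bounded. Let $E_0$ be the bottom of the spectrum of $H$ and set
\[
\mathfrak h:=\inf_D\frac1{\mu(D)}\Big(\mu^+(\partial D)+\int_DV^{1/2}d\mu\Big),
\]
where $D$ ranges over the non-empty relatively compact open sets with smooth boundary and $\mu^+$ is the weighted surface measure. Then $\mathfrak h/3\le\sqrt{E_0}\le C\mathfrak h$.
\end{corollary}

\begin{proof}
For $f\in C_c^\infty(M)$, the coarea formula applied to $f^2$ gives
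\[
\mathfrak h|f|_2^2\le|f|_2\big(2|df|_2+|V^{1/2}f|_2\big)\le3|f|_2|H^{1/2}f|_2 ,
\]
which is the lower bound. For the upper bound set $u_s:=P^V_s\one_D$. By the divergence theorem, Theorem \ref{thm:univ} and \eqref{eq:sqrtV},
\[
(1-e^{-E_0t})\mu(D)\le\int_D(1-u_t)\,d\mu=\int_0^t\!\!\int_D(V-L)u_s\,d\mu\,ds\le C\sqrt t\Big(\mu^+(\partial D)+\int_DV^{1/2}d\mu\Big).
\]
If $E_0>0$, take $t=1/E_0$.
\end{proof}

\end{document}
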